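\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Cycle factors in randomly perturbed graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the following theorem of B\"ottcher, Parczyk, Sgueglia, and Skokan. If $\ell\ge3$, $G$ is any graph on $n$ vertices, and $p\ge C\log n/n$ for a large constant $C$, then asymptotically almost surely there are $\min\{\delta(G),\lfloor n/\ell\rfloor\}$ vertex-disjoint cycles of length $\ell$ in $G\cup G(n,p)$. The proof uses neither regularity nor stability, treats all values of $\delta(G)$ at once, and gives a constant $C$ independent of $\ell$. With one additional absorbing step, it also recovers their result that $p\ge C/n$ is enough for a $C_\ell$-factor when $\delta(G)\ge\alpha n$ and $\alpha>1/\ell$.
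\end{abstract}

\maketitle

\section{Introduction and results}

Let $C_\ell$ be the cycle of length $\ell\ge3$. A \emph{$C_\ell$-factor} in a graph on $n$ vertices is a collection of $\lfloor n/\ell\rfloor$ vertex-disjoint copies of $C_\ell$. Such a factor can be forced by randomness or by large degrees. In the binomial random graph $G(n,p)$ its threshold is $n^{-(\ell-1)/\ell}(\log n)^{1/\ell}$, by a theorem of Johansson, Kahn, and Vu~\cite{JKV}. In a large deterministic graph, minimum degree $\lceil\ell/2\rceil n/\ell$ is sufficient, as shown by Corr\'adi and Hajnal~\cite{CH} for triangles and by Abbasi~\cite{Abbasi} in general.

Both requirements can be relaxed in the \emph{randomly perturbed graph} $G\cup G(n,p)$ of Bohman, Frieze, and Martin~\cite{BFM}, where the random edges are added to a fixed $n$-vertex graph $G$. Suppose that $\delta(G)\ge\alpha n$. For $0<\alpha<1/\ell$, Balogh, Treglown, and Wagner~\cite{BTW} showed that the threshold for a $C_\ell$-factor drops to $n^{-(\ell-1)/\ell}$. For larger $\alpha$, triangle factors were treated by Han, Morris, and Treglown~\cite{HMT} when $\alpha>1/3$, and by B\"ottcher, Parczyk, Sgueglia, and Skokan~\cite{triangles} when $\alpha=1/3$. The latter authors then extended these results to all cycles. As usual, a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

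\begin{theorem}[{\cite[Theorem~1.1]{cycles}}]
\label{thm:factor}
Given $\ell\ge3$ and $\alpha\ge1/\ell$, there is a constant $C$ with the following property. If $G$ has $n$ vertices and $\delta(G)\ge\alpha n$, then a.a.s.\ $G\cup G(n,p)$ has a $C_\ell$-factor in each of these cases:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:nolog} $\alpha>1/\ell$ and $p\ge C/n$;
\item\label{it:log} $\alpha=1/\ell$ and $p\ge C\log n/n$.
\end{enumerate}
\end{theorem}

The graph $K_{n/\ell,n-n/\ell}$ shows that the logarithm in~\ref{it:log} is necessary~\cite{cycles}. Part~\ref{it:log} is a special case of their main theorem, which applies to every minimum degree.

\begin{theorem}[{\cite[Theorem~1.2]{cycles}}]
\label{thm:main}
Given $\ell\ge3$, there is a constant $C$ with the following property. If $G$ is any graph on $n$ vertices and $p\ge C\log n/n$, then a.a.s.\ $G\cup G(n,p)$ contains $\min\{\delta(G),\lfloor n/\ell\rfloor\}$ vertex-disjoint copies of $C_\ell$.
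\end{theorem}

In~\cite{cycles}, Theorem~\ref{thm:main} is assembled from three results. A stability theorem, proved with the regularity lemma, handles dense graphs that are far from complete bipartite, and an extremal theorem handles those that are close. Both rest on adaptations of lemmas from~\cite{triangles}. A third theorem covers small $\delta(G)$, with different arguments for three ranges of $\delta(G)$ and, in the last range, for the two parities of $\ell$. Later work on related problems also relies on regularity. This includes the results on clique factors of Antoniuk, Kam\v{c}ev, Reiher, and Tukara~\cite{AKR,AKRT}, and the directed version of Theorem~\ref{thm:factor}\ref{it:nolog} due to Chen, Lu, Miao, Wang, and Zhou~\cite{digraphs}.

We prove Theorem~\ref{thm:main} from first principles, by one argument that works for all $G$ and $\ell$. It gives the following bound on the expected number of missing cycles.

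\begin{theorem}[Deficiency Theorem]
\label{thm:deficiency}
Let $\ell\ge3$, $n\ge180$, and $r\ge0$ be integers, and let $13200\,r/n\le p\le1$. Let $G$ be a graph on $n$ vertices and $m=\min\{\delta(G),\lfloor n/\ell\rfloor\}$. If $D$ is the least non-negative integer such that $G\cup G(n,p)$ contains $m-D$ vertex-disjoint copies of $C_\ell$, then
\[
\EE[D]\le 2^{-r}n .
\]
\end{theorem}

Theorem~\ref{thm:main} follows with $C=40000$ for every $\ell$, where logarithms are natural. Indeed, with $r=\lfloor3\log n\rfloor$ we get $\PP[D\ge1]\le\EE[D]\le 2n^{1-3\log2}\le2/n$.

We outline the argument and its sources in Section~\ref{sec:sketch}. In Section~\ref{sec:deficiency} we derive Theorem~\ref{thm:deficiency} from three statements, whose proofs in Section~\ref{sec:props} complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:absorb} is a supplement, in which we deduce Theorem~\ref{thm:factor}\ref{it:nolog} from the case of constant $r$. The stability theorem of~\cite{cycles} is neither used nor reproved here.

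\section{Sketch of the proof}
\label{sec:sketch}

Each of our cycles will consist of one edge of $G$ and a path with $\ell-1$ edges in $G(n,p)$. So $G$ only has to supply a matching with $m$ edges. We need a lot of freedom in the choice of this matching, in the following standard sense.

\begin{definition}
Let $q>0$. A random subset $F$ of a finite set $X$ is \emph{$q$-spread} if $\PP[S\subseteq F]\le q^{|S|}$ for all $S\subseteq X$.
\end{definition}

The textbook way to find a matching with $m$ edges in $G$ uses augmenting paths of length at most three. We choose these paths at random. Some care is needed: when $k$ edges are missing there may be only about $kn$ choices, and summing $1/(kn)$ over $k$ would cost a logarithm. We avoid this loss by first dealing with the vertices that have many uncovered neighbours, and we obtain an $O(1/n)$-spread matching. Next we join the ends of each matching edge by a path through uniformly random vertices. Prescribing one whole path costs $O(1/n)$ for its pair of ends and $O(1/n)$ for each of its $\ell-2$ inner vertices, which is $O(1/n)$ per edge. So the union of the paths is $O(1/n)$-spread too, and the spread lemma of Frankston, Kahn, Narayanan, and Park~\cite{FKNP} finds such a system of paths in $G(n,p)$.

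Several of these ingredients have appeared before. Cycles with a single deterministic edge occur in an auxiliary step of~\cite{cycles,triangles}, and they are used in~\cite{digraphs}. Spread distributions were applied to perturbed graphs, together with regularity, in~\cite{AKR} and by Nenadov and Pham~\cite{NP}. Building such distributions by randomised algorithms is a theme of Pham, Sah, Sawhney, and Simkin~\cite{PSSS}, who showed in particular that Dirac graphs have $O(1/n)$-spread perfect matchings (see also~\cite{KKKOP}). Up to the constant, our Proposition~\ref{prop:matching} follows from that result by adding $n-2m$ universal vertices. However, their proof again needs regularity and an extremal case, so we do not use it. Our contribution is the reduction of the whole of Theorem~\ref{thm:main} to a spread matching, together with a direct construction of this matching, which exploits that a third of the vertices stay uncovered.

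\section{Proof of the Deficiency Theorem}
\label{sec:deficiency}

We identify matchings and unions of paths with their edge sets. The first proposition is the only place where the minimum degree is used.

\begin{proposition}
\label{prop:matching}
Let $G$ be a graph on $n\ge180$ vertices and let $0\le m\le\min\{\delta(G),n/3\}$ be an integer. Then there is a $(132/n)$-spread random matching $M\subseteq E(G)$ with exactly $m$ edges.
\end{proposition}

The second proposition extends the matching to cycles, using edges of the complete graph $K_n$ on $V(G)$.

\begin{proposition}
\label{prop:paths}
Let $\ell\ge3$, $m\le n/\ell$, and $q\ge12e/n$. Let $M$ be a $q$-spread random matching with $m$ edges in $K_n$. Then there is a $q$-spread random set $F\subseteq E(K_n)$ that consists of $m$ vertex-disjoint paths on $\ell$ vertices, each joining the two ends of an edge of $M$.
\end{proposition}

Finally, we need the spread lemma of~\cite{FKNP}, which builds on work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}. Like Rao~\cite{Rao}, we state it as a bound on an expectation. We write $X_p$ for the random subset of $X$ that contains each element independently with probability $p$.

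\begin{lemma}
\label{lem:spread}
Let $\cF$ be a family of subsets of a finite set $X$, and let $F$ be a $q$-spread random member of $\cF$. If $r\ge0$ is an integer and $100rq\le p\le1$, then
\[
\EE\Big[\min_{A\in\cF}|A\setminus X_p|\Big]\le2^{-r}\,\EE|F| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:deficiency}]
Let $q=132/n$. Take $M$ from Proposition~\ref{prop:matching} and then $F$ from Proposition~\ref{prop:paths}, and let $\cF$ be the set of possible values of $F$. Every $A\in\cF$ has at most $n$ edges and consists of $m$ disjoint paths, each of which is closed to a copy of $C_\ell$ by an edge of $G$. An edge of $A$ that is missing from $G(n,p)$ affects only one of these cycles, so $D\le|A\setminus E(G(n,p))|$. Now Lemma~\ref{lem:spread} with $X=E(K_n)$ gives $\EE[D]\le2^{-r}n$.
\end{proof}

\section{Proof of Propositions~\ref{prop:matching} and~\ref{prop:paths} and Lemma~\ref{lem:spread}}
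\label{sec:props}

We begin with the matching.

\begin{proof}[Proof of Proposition~\ref{prop:matching}]
We start from $M=\emptyset$, increase $|M|$ by one in each step, and stop as soon as $|M|=m$. Let $U$ be the set of vertices that have never been covered by $M$. Between steps we will have $U=V(G)\setminus V(M)$, and so $|U|\ge n-2m\ge n/3$.

Call a vertex of $G$ \emph{heavy} if it has at least $n/18$ neighbours in $U$ at the start of the current step, and \emph{light} otherwise. Since $U$ only shrinks, a light vertex stays light. A heavy vertex $v$ \emph{picks} by choosing a neighbour $u\in U$ uniformly at random and adding $vu$ to $M$. There are three stages.

\smallskip
\noindent\emph{Stage 1.} While $U$ contains a heavy vertex, let one such vertex pick.

\smallskip
\noindent\emph{Stage 2.} While $M$ contains an edge with two heavy ends, delete one such edge and let its ends pick, one after the other.

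\smallskip
If we have not stopped yet, let $M_0$ be the current matching and $k=m-|M_0|$. From now on, all vertices of $U$ are light and every edge of $M_0$ has a light end. Call a vertex $w$ \emph{free} if $w\in U$, or if $vw\in M\cap M_0$ for some heavy vertex $v$.

\smallskip
\noindent\emph{Stage 3.} Repeat the following step $k$ times. \emph{Draw} a pair $(u,w)$ uniformly at random from those with $u\in U$, $uw\in E(G)$, and $w$ free. Add $uw$ to $M$. If $w$ was covered by an edge $vw$, delete this edge and let $v$ pick.

\begin{claim}
\label{claim:pairs}
Every draw is made from at least $kn/6$ pairs.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:pairs}]
There are at least $m|U|$ pairs $(u,w)$ with $u\in U$ and $uw\in E(G)$. We bound the number of those in which $w$ is not free, according to where $w$ lies.
\begin{itemize}
\item An edge of $M_0\cap M$ accounts for at most $|U|$ such pairs. Indeed, if one end is heavy then the other is free, and two light ends give at most $2n/18\le|U|$ pairs.
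\item An edge of $M_0\setminus M$ has a light end, so it accounts for at most $|U|+n/18$ pairs. There are at most $k$ such edges.
\item At most $2k$ vertices have left $U$ during Stage 3. Each is light, so it accounts for at most $n/18$ pairs.
\end{itemize}
The total is at most $(m-k)|U|+3kn/18$, which leaves at least $k|U|-kn/6\ge kn/6$ pairs.
\end{proof}

So the process always ends with a matching of size $m$, and it remains to check that this matching is spread. Within a step, at most one neighbour of a vertex leaves $U$ before that vertex picks, so every pick has at least $n/18-1\ge n/20$ options. Hence, whatever happened before, a pick produces a given edge with probability at most $20/n$. By Claim~\ref{claim:pairs}, a draw does so with probability at most $12/(kn)$, as an edge corresponds to at most two pairs.

Moreover, each vertex picks at most once per stage. In Stage 1 it leaves $U$ when it picks, in Stage 2 its new partner is light, and in Stage 3 its new edge is not in $M_0$. We can therefore name a pick by its vertex and stage, and a draw by its number. For any list of distinct names, the probability that all the named choices are made and produce prescribed edges is at most the product of the bounds above. This follows by induction on the length of the list, conditioning on the history up to the first listed choice that is made.

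In Stages 1 and 2 an edge $xy$ can come from only four named choices, the picks of $x$ and $y$. By a union bound, these stages produce all edges of a given set $S_1$ with probability at most $(80/n)^{|S_1|}$. Now condition on these two stages, which fixes $k$. In Stage 3 an edge can come from two picks or $k$ draws, so this stage produces all edges of a given set $S_2$ with probability at most $(40/n+12/n)^{|S_2|}$. Summing over the partitions of an edge set $S$ into $S_1$ and $S_2$, we obtain
\[
\PP[S\subseteq M]\le\Big(\frac{80}{n}+\frac{52}{n}\Big)^{|S|}=\Big(\frac{132}{n}\Big)^{|S|}.\qedhere
\]
\end{proof}

Next we add the paths.

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Given $M$, let $U$ be the set of the $n-2m\ge n/3$ vertices it does not cover. For each edge of $M$, create $\ell-2$ \emph{positions} for the inner vertices of a path joining its ends, and create $n-\ell m$ further idle positions. Place the vertices of $U$ in the positions by a uniformly random bijection, and let $F$ be the union of the resulting $m$ paths.

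Fix $S$ with $\PP[S\subseteq F]>0$. Then $S$ is a union of vertex-disjoint paths, each with between $1$ and $\ell-1$ edges. Suppose that $t$ of them have exactly $\ell-1$ edges. If $S\subseteq F$, then the ends of each of these $t$ paths form an edge of $M$, which happens with probability at most $q^t$. So it suffices to show that $\PP[S\subseteq F\mid M]\le q^{s}$, where $s=|S|-t$.

Fix a value of $M$ for which $S\subseteq F$ is possible, and delete one end-vertex from each of the $t$ paths. What remains of $S$ has $s$ edges. Each of its paths has at least one edge, since $\ell\ge3$, and at most one vertex outside $U$, necessarily an end. Order each path from one end to the other, starting at the vertex outside $U$ if there is one. Then all $s$ non-initial vertices lie in $U$, and they are at least as numerous as the initial vertices. Hence at most half of the vertices of $U$ are initial.

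Reveal the positions of the initial vertices in $U$. This leaves $N\ge|U|/2\ge n/6$ open positions, and $N\ge s$. If $S\subseteq F$, then each non-initial vertex lies next to its predecessor, which allows at most $2^s$ placements of these $s$ vertices. The geometric mean of $N,N-1,\dots,N-s+1$ is at least $(N!)^{1/N}\ge N/e$, and so
\[
\PP[S\subseteq F\mid M]\le\frac{2^s}{N(N-1)\cdots(N-s+1)}\le\Big(\frac{2e}{N}\Big)^s\le\Big(\frac{12e}{n}\Big)^s\le q^s.\qedhere
\]
\end{proof}

For completeness we also prove Lemma~\ref{lem:spread}. The proof is a version of the minimal fragment argument of Park and Pham~\cite{PP}.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
We use induction on $r$. The statement is trivial if $r=0$ or $\emptyset\in\cF$, so assume that $r\ge1$ and $|F|\ge1$. Let $\rho=100q$ and let $W$ be a copy of $X_\rho$ independent of $F$. Among the sets $A\in\cF$ with $A\subseteq F\cup W$ and $|A|\le|F|$, which include $F$ itself, choose one that minimises $|A\setminus W|$. Put $T=A\setminus W$ and note that $T\subseteq F$.

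For every $Y\subseteq X$ that contains a member of $\cF$, fix a smallest such member $B(Y)$. For $Y=W\cup T\supseteq A$ we have $|B(Y)|\le|A|\le|F|$ and $B(Y)\setminus W\subseteq T$, so the choice of $A$ forces $T\subseteq B(Y)$. If moreover $|T|=t>|F|/4$, then $|B(Y)|<4t$. Summing over the possible values $Y$ of $W\cup T$ and $S$ of $T$ gives
\begin{align*}
\PP\big[|T|=t>|F|/4\big]
&\le\sum_{Y:\,|B(Y)|<4t}\ \sum_{S\subseteq B(Y),\,|S|=t}\PP[W=Y\setminus S]\;\PP[S\subseteq F]\\
&\le\sum_{Y\subseteq X}2^{4t}\cdot\rho^{-t}\,\PP[W=Y]\cdot q^t=0.16^t.
\end{align*}
Therefore $\EE|T|\le\frac14\EE|F|+\sum_{t\ge1}t\cdot0.16^t\le\frac14\EE|F|+\frac14\le\frac12\EE|F|$.

Given $W$, the set $T$ is a random member of $\{A\setminus W:A\in\cF\}$. It is $q$-spread, because $T\subseteq F$ and $F$ is independent of $W$. Let $W'$ be an independent copy of $X_{(r-1)\rho}$. Applying the induction hypothesis for each value of $W$ and averaging, we get
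\[
\EE\Big[\min_{A\in\cF}|A\setminus(W\cup W')|\Big]\le2^{-(r-1)}\,\EE|T|\le2^{-r}\,\EE|F|.
\]
The lemma follows, as $W\cup W'$ contains each element independently with probability at most $r\rho\le p$.
\end{proof}

This completes the proof of Theorem~\ref{thm:deficiency}, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:factor}\ref{it:log}.

\section{Proof of Theorem~\ref{thm:factor}\ref{it:nolog}}
\label{sec:absorb}

When $p=C/n$, Theorem~\ref{thm:deficiency} leaves a small proportion of the vertices uncovered. We cover them by the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, which is also used, with different absorbers, in~\cite{digraphs}. Apart from the inequalities of Chernoff and Azuma (see~\cite[Chapter~2]{JLR}), we need one classical fact~\cite{AKS}: there is a constant $C_0$ such that $G(n,C_0/n)$ a.a.s.\ contains a path on at least $n/2$ vertices.

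Let $t=2\ell(\ell-1)$. Call an interval of $[t]=\{1,\dots,t\}$ \emph{long} if it has $\ell$ elements and \emph{short} if it has $\ell-1$. Let $\cP_1$ be the partition of $[t]$ into long intervals. Let $\cP_2$ be the partition into $\ell$ short and $\ell-1$ long intervals in which the two kinds alternate. The two ends of a long interval of either partition form a \emph{chord}, and the ends of the short intervals of $\cP_2$ are \emph{marked}.

Let $\bx=(x_1,\dots,x_\ell)$ be a tuple of distinct vertices of $G$. A path $v_1\dots v_t$ in $G(n,p)$ is an \emph{$\bx$-absorber} if $v_av_b\in E(G)$ for every chord $ab$, and $x_jv_a\in E(G)$ whenever $a$ is an end of the $j$-th short interval of $\cP_2$. In $G\cup G(n,p)$, the partition $\cP_1$ then splits the vertices of the path into copies of $C_\ell$. If the path avoids $\bx$, then $\cP_2$ does the same for the vertices of the path together with $x_1,\dots,x_\ell$.

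\begin{claim}
\label{claim:chords}
The chords form a forest on $[t]$ in which each component has at most one marked element.
\end{claim}

\begin{proof}
Every chord has the form $\{a,a+\ell-1\}$, so the components are increasing paths. Suppose that a path of chords joins two marked elements. The chords of one partition are pairwise disjoint, and those of $\cP_2$ contain no marked element. So the path alternates between the two partitions, beginning and ending with $\cP_1$. It is not a single chord, because the gaps between consecutive marked elements are alternately $\ell-2$ and $\ell+1$. Hence its first and third chords come from intervals of $\cP_1$ that start $2(\ell-1)$ apart. This is impossible, since $\ell\ge3$ does not divide $2(\ell-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}\ref{it:nolog}]
Put $\gamma=\min\{\alpha-1/\ell,1/2\}$ and $\eta=\gamma\ell^{-t}/(2t)$, and fix an integer $r$ with $2^{-r}\le\eta/2$. With $C=C_0+26400r$, we may assume that $G(n,p)$ contains independent random graphs $R_1\sim G(n,C_0/n)$ and $R_2\sim G(n,26400r/n)$.

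Let $s=\lfloor\gamma n/t\rfloor$. A.a.s.\ $R_1$ contains a path on $st$ vertices. Condition on this event, choose such a path and its direction uniformly at random, and cut it into $s$ segments of $t$ vertices. By symmetry, the path is a uniformly random sequence of $st$ distinct vertices.

Fix $\bx$ and reveal the segments one after another. Within a segment, reveal the vertices by following each component of the forest in Claim~\ref{claim:chords} outwards from a root, taking its marked element as the root if it has one. For the segment to be an $\bx$-absorber, each new vertex has to be a $G$-neighbour of at most one vertex that is already known. At most $\gamma n$ vertices have been used and $\delta(G)\ge n/\ell+\gamma n$, so each such requirement holds with conditional probability at least $1/\ell$. Thus the number of segments that are $\bx$-absorbers stochastically dominates $\mathrm{Bin}(s,\ell^{-t})$, whose mean is $(2-o(1))\eta n$. By Chernoff's inequality and a union bound over at most $n^\ell$ tuples, a.a.s.\ every $\bx$ has at least $\eta n$ absorbers among the segments. Fix such an outcome, and let $Z$ be the vertex set of the segments that are absorbers for at least one tuple.

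The graph $G'=G-Z$ has $n'\ge n/2$ vertices and minimum degree at least $n/\ell$. By Theorem~\ref{thm:deficiency}, the graph $G'\cup R_2[V(G')]$ contains $\lfloor n'/\ell\rfloor-D$ disjoint copies of $C_\ell$, where $\EE[D]\le\eta n/2$. Changing the edges of $R_2$ at one vertex changes $D$ by at most one, so Azuma's inequality for vertex exposure gives $\PP[D>\eta n]\le\exp(-\eta^2n/8)$.

Suppose that $D\le\eta n$. Choose $D$ disjoint $\ell$-tuples among the uncovered vertices of $G'$, and greedily assign distinct absorbing segments to them. Use $\cP_2$ on these segments and $\cP_1$ on the other segments in $Z$. This gives $|Z|/\ell+D$ further disjoint copies of $C_\ell$, and so $\lfloor n/\ell\rfloor$ in total.
\end{proof}

\end{document}
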